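\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Baryogenesis and $Q$-ball dark matter from a single flat direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one flat direction can supply both the baryon asymmetry and $Q$-ball dark matter in gauge-mediated supersymmetry breaking, where two directions have so far been needed. The direction is of the $udd$ type, with a component along two vector-like quarks that get their mass from a singlet. Its new type $Q$ balls decay into quarks before nucleosynthesis, but the decay stops because the number of the heavy quarks is conserved. We determine the end point from an energy inequality. The resulting ratio of dark matter to baryons is independent of the reheating temperature, the initial amplitude of the field, and the charge distribution of the $Q$ balls. The same inequality shows that the surviving $Q$ balls cannot convert nucleons into squarks, even inside neutron stars. We find an allowed region for a gravity-mediated squark mass of about $7$--$70$ GeV, and give an example with an $n=9$ superpotential.
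\end{abstract}

\maketitle

\section{Introduction}

The Affleck-Dine (AD) mechanism \cite{AD} generates the baryon asymmetry from the rotation of a scalar condensate along a flat direction of a supersymmetric (SUSY) theory \cite{DRT}. When the potential rises more slowly than quadratically, the condensate breaks up into $Q$ balls \cite{Coleman,KuSh,EnMc}, which take in nearly all of its charge \cite{KK2,KK3}. In gauge mediation the energy per baryon of a $Q$ ball can lie below the nucleon mass $m_N$. This suggested that one condensate could account for all the matter in the universe, with the $Q$ balls as the dark matter and the charge evaporated from them as the baryons \cite{KuSh,LaSh,KK3}.

Kasuya and Kawasaki \cite{KK14} found that direct searches exclude this possibility. They proposed to use two flat directions, one forming small unstable $Q$ balls and the other forming stable ones, and later studies kept a separate source for the baryons \cite{KK14b,KKY}. Recently they examined whether the broad charge distribution from a single direction could provide both populations \cite{KK25}. It cannot: the unstable $Q$ balls all decay before big bang nucleosynthesis (BBN) only if the scale $M_F$ of the potential is below $1.2\times10^4$ GeV, whereas the Higgs mass requires $M_F\gtrsim4\times10^4$ GeV.

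The underlying difficulty is that the energy per charge of a $Q$ ball grows as the ball shrinks. If a $Q$ ball with one conserved charge can emit a baryon in vacuum, it therefore goes on to decay completely. Accordingly, the known ways of obtaining both abundances from one condensate give particle dark matter, either the lightest SUSY particle \cite{EnMc,KK11} or a particle with a dark charge \cite{cogenesis}. $Q$ balls with both baryon and lepton numbers do decay partially, but they release no baryons and at most a few hundred leptons \cite{ShKu,HKY}.

In this article we construct $Q$ balls that release most of their baryon number and then become stable. We let the $udd$ direction point partly along the scalar partners of two vector-like quarks. These quarks are massless inside the condensate and heavy outside, as in the soliton of Ref.~\cite{FLS}, so their number is trapped. The ordinary quarks escape, and the flavor of the $Q$ ball turns until it reaches the ground state for the trapped number. We call this state the remnant. The emitted quarks are the baryons of the universe and the remnants are the dark matter. As in asymmetric dark matter \cite{cogenesis}, charge counting relates the two abundances.

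The price is an extension of the minimal SUSY standard model (MSSM), so there is no conflict with the negative results of Refs.~\cite{KK14,KK25}. Vector-like quarks coupled to a singlet are familiar in gauge mediation, where they were introduced to give the singlet an expectation value \cite{DN}.

Section II describes the flat direction and derives the end point and the rate of the decay. The abundances are obtained in Sec.~III, and the constraints in Sec.~IV. Section V works out the case $n=9$, including the lifetime of the remnant, and Sec.~VI contains our conclusions. A superpotential that selects the direction is given in the Appendix.

\section{$Q$ ball in the gauge mediation with vector-like quarks}

\subsection{Flat direction and $Q$-ball formation}

We add to the MSSM two pairs $D_i,\bar D_i$ $(i=1,2)$, where $\bar D_i$ has the gauge charges and the baryon number of $d^c$, together with singlets $S$, $\Xi$ and $\bar\Xi$. Their superpotential is
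\begin{align}
W={}&\kappa S\,(D_1\bar D_1+D_2\bar D_2)+W_S(S)\nonumber\\
&+y\,\Xi\,(D_1d^c+D_2s^c)+M_\Xi\Xi\bar\Xi .
\label{W}
\end{align}
It conserves the baryon number $B$ and a heavy quark number $N$, which is $+1$ for $D_i,\bar\Xi$ and $-1$ for $\bar D_i,\Xi$. We take $\kappa\lesssim0.1$ and a vacuum with $M_D=\kappa\langle S\rangle$ of a few TeV. The form of $W_S$ is otherwise unimportant. The second line, with small $y$ and $M_\Xi\simeq1$ TeV $<M_D$, only serves to let free $D$ quarks decay.

The AD field $\Phi$ is defined by
\begin{align}
(u^c)_1&=\Phi/\sqrt3,\nonumber\\
(d^c)_2=(s^c)_3&=\sqrt{(1-f)/3}\;\Phi,\nonumber\\
(\bar D_1)_2=(\bar D_2)_3&=\sqrt{f/3}\;\Phi,
\label{dir}
\end{align}
where the outer index is color and $0\le f\le1$ is the heavy fraction. Each color carries the squared amplitude $|\Phi|^2/3$, different colors have orthogonal flavors, and the hypercharges add to zero. Hence the $D$ terms vanish. The $F$ terms of Eq.~(\ref{W}) vanish for $S=0$,\footnote{If $W_S'(0)\ne0$, it is cancelled by $D\sim W_S'(0)/(\kappa\bar D)$, which is negligible at large $\Phi$.} where $S$ is held by a mass of order $\kappa\sqrt f|\Phi|$. We choose the sign of the $\Phi$ number $Q$ so that
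\begin{equation}
B=\tfrac13\,Q,\qquad N=\tfrac23\,fQ .
\label{charges}
\end{equation}

Gauge mediation does not distinguish $\bar D_i$ from $d^c$ and $s^c$. We assume that the five squarks in Eq.~(\ref{dir}) also share one gravity-mediated mass $m\sim m_{3/2}$, and that the other squarks are somewhat heavier. Loops with $\kappa\lesssim0.1$ split the five masses by less than a percent and conserve $B$ and $N$, so we neglect them. The potential is then independent of $f$ \cite{GMM,EnMc}:
\begin{equation}
U=V_{\rm gauge}+m^2|\Phi|^2\left(1+K\log\frac{|\Phi|^2}{M_*^2}\right).
\label{U}
\end{equation}
Here $K<0$, and $V_{\rm gauge}=M_F^4L^2$ with $L=\log(|\Phi|^2/M_m^2)$ above the messenger scale $M_m$. The last term is the expansion of a positive running mass around the scale $M_*$.

The direction is lifted by $W_{\rm NR}=\Phi^n/(nM^{n-3})$, which violates $B$ and $N$. As usual we assume that there is no term linear in the transverse fields. The Appendix shows how this can be arranged for any $0<f<1$.

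For constant $f$ the gauge currents of Eq.~(\ref{dir}) are proportional to its $D$ terms, and vanish. Every solution $\Phi(\mathbf x,t)$ of the one-field theory is therefore a solution of the full theory, and the known results for AD dynamics and $Q$-ball formation carry over. With $\phi=\sqrt2|\Phi|$, the rotation begins at $3H\simeq m$ with
\begin{equation}
\phi_{\rm rot}\simeq\sqrt2\,\left(mM^{n-3}/3\right)^{1/(n-2)} .
\label{phirot}
\end{equation}
We consider the case in which the second term of Eq.~(\ref{U}) dominates. New type $Q$ balls \cite{new} then form with the typical charge \cite{KK2,HKT}
\begin{equation}
Q=\beta_{\rm N}\left(\phi_{\rm rot}/m\right)^2,\qquad\beta_{\rm N}\simeq0.02,
\label{Qform}
\end{equation}
up to a factor of order unity. Their profile is $|\Phi|=\Phi_0e^{-r^2/2R^2}$, with
\begin{align}
R&=\frac1{|K|^{1/2}m},&\Phi_0^2&\simeq\frac{|K|^{3/2}m^2Q}{2\pi^{3/2}},\nonumber\\
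M_Q(Q)&\simeq mQ,&\omega&=\frac{dM_Q}{dQ}\simeq m .
\label{prop}
\end{align}
The corrections are of relative order $|K|$. In contrast to Ref.~\cite{KK14}, we take $m>m_N$, so that baryon number alone does not stabilize these $Q$ balls.

\subsection{End point of the decay}

Let us find the least energy of a condensate with given $B$ and $N$, without restricting it to the form (\ref{dir}). Consider any electrically neutral configuration of the squark fields $q_i$, all written as color triplets, and let $\sigma^2=\sum_i|q_i|^2$. The $F$ and $D$ terms are nonnegative and no squark is lighter than those in Eq.~(\ref{dir}). Thus $V\ge U(\sigma)$, apart from the dependence of the small term $V_{\rm gauge}$ on the direction.

Let $T$ be a charge under which every squark has $|T_i|\le1$. The Cauchy-Schwarz inequality gives
\begin{align}
T^2&=\Big(2\sum_iT_i\,{\rm Im}\!\int\! d^3x\,q_i\,(\mathcal D_0q_i)^*\Big)^2\nonumber\\
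&\le4\int\! d^3x\,\sigma^2\int\! d^3x\sum_i|\mathcal D_0q_i|^2 ,
\end{align}
where $\mathcal D_\mu$ is the covariant derivative. Applied to $\sigma\,\partial_k\sigma={\rm Re}\sum_iq_i^*\mathcal D_kq_i$, it also gives $(\nabla\sigma)^2\le\sum_{i,k}|\mathcal D_kq_i|^2$. Dropping the positive energy of the gauge fields, we obtain
\begin{equation}
E\ge\frac{T^2}{4\int d^3x\,\sigma^2}+\int\! d^3x\left[(\nabla\sigma)^2+U(\sigma)\right].
\end{equation}
The right-hand side is the energy functional of one complex field with charge $T$. Its minimum over $\sigma$ is $M_Q(|T|)$, which increases with $|T|$.

We use two such charges. The first is $T=3B$, for which every $T_i=1$. The second is $T=2N-B+2Q_{\rm em}$, for which $T_i=+1$ for up-type squarks, $-1$ for ordinary down-type squarks, and $+1$ for $D$ squarks. Since $Q_{\rm em}=0$, we arrive at
\begin{equation}
E(B,N)\ge M_Q\big(\max\{3|B|,\;|2N-B|\}\big).
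\label{bound}
\end{equation}

Take $N>0$; anti-$Q$ balls follow by charge conjugation. For $B\ge N/2$ the bound is $M_Q(3B)$, and it is attained by the $Q$ ball along Eq.~(\ref{dir}) with heavy fraction $N/2B$. For $B<N/2$ the bound is $M_Q(2N-B)$, which rises as $B$ decreases. At fixed $N$ the energy is therefore least at $B=N/2$. This is the remnant, a $Q$ ball of the direction $u^c\bar D_1\bar D_2$. If the initial charge is $Q$, Eq.~(\ref{charges}) gives
\begin{equation}
Q_{\rm R}=\tfrac32N=fQ,\quad B_{\rm R}=\tfrac13fQ,\quad M_{\rm R}\simeq mfQ .
\label{remnant}
\end{equation}

Three consequences follow.

(i) While $B>N/2$, removing one unit of $B$ releases the energy $3\omega>m_N$. The states that attain the bound join the initial $Q$ ball continuously to the remnant, so the decay meets no barrier.

(ii) At $B=N/2$ the energy has a cusp. A change $\Delta B$ of the baryon number costs
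\begin{equation}
\Delta E\ge
\begin{cases}
3\omega\,\Delta B&(\Delta B>0),\\
\omega\,|\Delta B|&(\Delta B<0).
\end{cases}
\label{gap}
\end{equation}
The emission of baryons thus stops exactly at Eq.~(\ref{remnant}).

(iii) Removing one unit of $N$ from the remnant releases at most $3\omega/2$, far less than the mass $M_\Xi$ of the lightest particle that can carry it away. Fission is also forbidden, since $M_Q(Q)$ is concave.

The scalars left out of this argument do not destabilize the remnant. The condensate leaves $SU(2)_L$ and one $U(1)$ unbroken. The sleptons and Higgs fields are charged under this group and keep their gauge-mediated masses, which are much larger than $\omega$. The singlets are heavy as well. Light fermions can occupy levels in and around the ball, but their number is set by its volume in units of $\omega^{-3}$ and is negligible compared with $Q_{\rm R}\gtrsim10^{23}$.

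\subsection{Decay rate}

Pairs of squarks turn into pairs of quarks at the surface by gaugino exchange. The rate is limited by Pauli blocking \cite{CCGM,KY}:
\begin{equation}
-\frac{dQ}{dt}=\Gamma_{\rm sat}\simeq N_q\frac{\omega^3R_e^2}{3\pi}.
\end{equation}
We count only the $N_q=8$ quark modes that mix with the gauginos of the broken generators. The emitting surface lies in the tail of the profile \cite{KY}, at $R_e^2=\ell R^2$. The Gaussian form holds as long as the gradient energy exceeds $V_{\rm gauge}$, that is, out to $\ell e^{-\ell}\simeq V_{\rm gauge}/(|K|m^2\Phi_0^2)$. We shall require of the remnant that
\begin{equation}
|K|m^2\Phi_0^2\gtrsim30\,V_{\rm gauge}.
\label{newtype}
\end{equation}
Then the ball is of the new type throughout its decay and $\ell\gtrsim5$. With $\ell=5$,
\begin{equation}
\Gamma_{\rm sat}\simeq\frac{N_q\ell\,m}{3\pi|K|}
\simeq2.1\times10^{27}\,{\rm s}^{-1}\,m_{10}\left(\frac{0.03}{|K|}\right),
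\label{sat}
\end{equation}
where $m_{10}=m/(10\ {\rm GeV})$.

This rate applies while the light flavors dominate. Near the end point, their share of the down-type condensate is $x=1-Q_{\rm R}/Q(t)\ll1$. The leading process then annihilates one up squark and one light down-type squark, so its amplitude is proportional to $\sqrt x$. We write its rate as $\eta\,x\,\Gamma_{\rm sat}$, where $\eta$ allows for the smaller number of open channels and the smaller phase space. We have not calculated $\eta$. We adopt $\eta=0.1$ and display the dependence on it.

The decay thus has a linear stage of duration $t_1$, followed by an exponential approach to the remnant with time constant $t_2$:
\begin{equation}
t_1\simeq\frac{(1-f)Q}{\Gamma_{\rm sat}},\qquad t_2\simeq\frac{fQ}{\eta\,\Gamma_{\rm sat}} .
\label{times}
\end{equation}
Superpartners heavier than $3m$ are not emitted. Gravitino emission is suppressed by $(\Phi_0/M_{\rm P})^2$ \cite{KY}, where $M_{\rm P}=2.4\times10^{18}$ GeV, and is negligible.

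\section{Baryon and dark matter abundances}

Let $n_+$ and $n_-$ be the densities of $|Q|$ stored in $Q$ balls and anti-$Q$ balls after formation, and define $\varepsilon=(n_+-n_-)/(n_++n_-)$. It equals one for a circular orbit, and it is of order unity here because the $A$ term has a coefficient of order $m$. Each ball keeps the fraction $f$ of its baryon number and releases the rest, whatever its size. Therefore
\begin{equation}
n_b=\frac{1-f}{3}\,(n_+-n_-),\qquad\rho_{\rm DM}=mf\,(n_++n_-),
\end{equation}
and the ratio of the densities is
\begin{equation}
\frac{\rho_{\rm DM}}{\rho_b}=\frac{3m}{\varepsilon\,m_N}\,\frac{f}{1-f}.
\label{ratio}
\end{equation}
This is our main result. It does not involve the reheating temperature $T_{\rm RH}$, the amplitude $\phi_{\rm rot}$, the scales $M$ and $M_F$, the charge distribution, or the decay rate. With two directions, the ratio depends on two unrelated amplitudes, and hence on $M_F$ and on the sizes of two operators of different dimension \cite{KK14}.

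The observed value $5.4$ \cite{Planck} is obtained for
\begin{equation}
\frac f{1-f}\simeq0.17\,\varepsilon\,m_{10}^{-1}.
\label{f}
\end{equation}
The fraction $f$ is a parameter of the model, and no large hierarchy is needed in it. The mixing angle $\sqrt f$ is $0.15$--$0.44$ for $\varepsilon=1$ in the range of $m$ found below.

The overall abundance is set as usual. The inflaton oscillation dominates when the rotation begins, with $\rho_{\rm inf}=m^2M_{\rm P}^2/3$, while the condensate has $\rho_\Phi\simeq m^2\phi_{\rm rot}^2$. Hence
\begin{equation}
\frac{\rho_{\rm DM}}s=\frac{3T_{\rm RH}}4\frac{f\rho_\Phi}{\rho_{\rm inf}}
\simeq\frac{9\,T_{\rm RH}\,mM_{\rm R}}{4\beta_{\rm N}M_{\rm P}^2},
\end{equation}
where Eqs.~(\ref{Qform}) and (\ref{remnant}) are used. Setting $\rho_{\rm DM}/s=4.4\times10^{-10}$ GeV and writing $M_{26}=M_{\rm R}/(10^{26}\ {\rm GeV})$, we find
\begin{equation}
T_{\rm RH}\simeq23\ {\rm MeV}\;m_{10}^{-1}M_{26}^{-1}\left(\frac{\beta_{\rm N}}{0.02}\right).
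\label{TRH}
\end{equation}
Equations (\ref{f}) and (\ref{TRH}) reproduce both abundances, and leave $m$ and $M_{\rm R}$ to be constrained.

\section{Constraints on the $Q$ ball parameters}

\subsection{Decaying $Q$ ball}

The early universe imposes three conditions. (a) The decay ends before BBN. (b) The reheating temperature is high enough for BBN. (c) The $Q$ ball is of the new type.

For (a), Eqs.~(\ref{sat}), (\ref{times}) and (\ref{f}) give
\begin{align}
t_1&\simeq0.028\ {\rm s}\;\varepsilon^{-1}M_{26}\,m_{10}^{-1}\left(\frac{|K|}{0.03}\right),\\
t_2&\simeq0.047\ {\rm s}\;M_{26}\,m_{10}^{-2}\left(\frac{|K|}{0.03}\right)\left(\frac{0.1}\eta\right).
\end{align}
Hadrons injected at this epoch matter if they are still present when the neutron-to-proton ratio freezes out \cite{KKMT}. We demand $t_1\lesssim0.1$ s and $t_2\lesssim0.03$ s. Less than $10^{-5}$ of the decay then remains at $t=0.5$ s, which leaves room for balls somewhat larger than the typical one. The condition on $t_2$ reads
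\begin{equation}
M_{\rm R}\lesssim6.4\times10^{25}\ {\rm GeV}\;m_{10}^2\left(\frac{0.03}{|K|}\right)\left(\frac\eta{0.1}\right).
\label{ca}
\end{equation}
The condition on $t_1$ holds throughout the region found below if $\varepsilon\gtrsim0.3$. At $T=1$ MeV the balls are of order $10$ cm apart, much less than the neutron diffusion length, so the baryons are homogeneous at BBN.

For (b) we take $T_{\rm RH}>10$ MeV, about twice the observational bound \cite{deSalas}. Equation (\ref{TRH}) then gives
\begin{equation}
M_{\rm R}\lesssim2.3\times10^{26}\ {\rm GeV}\;m_{10}^{-1}\left(\frac{\beta_{\rm N}}{0.02}\right).
\label{cb}
\end{equation}

Condition (c) is Eq.~(\ref{newtype}). With Eq.~(\ref{prop}) and $L\simeq25$ it becomes
\begin{equation}
M_F\lesssim9\times10^4\ {\rm GeV}\;m_{10}^{3/4}M_{26}^{1/4}\left(\frac{|K|}{0.03}\right)^{5/8}.
\label{cc}
\end{equation}
This is much stricter than the customary requirement that $V_{\rm gauge}$ be subdominant at $\phi_{\rm rot}$. It must be compatible with $M_F\gtrsim4\times10^4$ GeV \cite{KKY}.

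\subsection{Dark matter remnant}

We next consider (d) neutron stars and (e) direct searches.

An ordinary stable $Q$ ball has $3\omega<m_N$, so it converts the nucleons it meets into squarks \cite{KKST} and can consume a neutron star \cite{NS}. In that case the star is safe only if the $Q$ balls are not captured, grow slowly, or have their growth stopped by the $A$ term \cite{KK14,Konya,KN}. The remnant behaves differently. In matter with baryon chemical potential $\mu_B$, Eq.~(\ref{gap}) shows that adding a baryon to the condensate raises $E-\mu_BB$ by at least $3\omega-\mu_B$ for $N>0$, and by at least $\omega-\mu_B$ for $N<0$. In a neutron star $\mu_B\lesssim2.1$ GeV \cite{LP}, so both are positive for the masses considered here.

This remains true if captured remnants merge. A $Q$ ball of any size has $\omega^2\ge\min(U/|\Phi|^2)$ \cite{Coleman}, and for $|K|=0.03$ the running lowers $m^2$ only by about a factor of two before $W_{\rm NR}$ lifts the potential. The conversion of the star is therefore forbidden by energy alone.\footnote{The growth of a merged ball by capturing more dark matter is a separate question. Its amplitude approaches $\phi_{\rm rot}$, far below $M_{\rm P}$, at $Q\sim10^{30}$. There the $A$ term violates $N$ and destabilizes the ball. For this last step we rely on Refs.~\cite{Konya,KN}.}

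For the same reason the remnant does not catalyze nucleon decay, and the limits based on that signal \cite{Arafune,IC} do not apply. It may, however, carry a small electric charge in the fermions bound to it, and then behave as a very heavy atom. We do not determine this charge. To be safe we impose the strongest limit on charged $Q$ balls, $F<2.3\times10^{-20}\ {\rm cm^{-2}s^{-1}sr^{-1}}$, from ancient mica \cite{mica,HKY}. The flux is $F=\rho_\odot v/(4\pi M_{\rm R})$, with $\rho_\odot=0.3$ GeV/cm$^3$ and $v=10^{-3}c$, so (e) gives
\begin{equation}
M_{\rm R}\gtrsim3.1\times10^{25}\ {\rm GeV}.
\label{ce}
\end{equation}

For the reference values of $K$, $\eta$ and $\beta_{\rm N}$, Eqs.~(\ref{ca}), (\ref{cb}) and (\ref{ce}) enclose a region with
\begin{gather}
7\ {\rm GeV}\lesssim m\lesssim70\ {\rm GeV},\nonumber\\
3\times10^{25}\ {\rm GeV}\lesssim M_{\rm R}\lesssim1.5\times10^{26}\ {\rm GeV},
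\label{region}
\end{gather}
in which $T_{\rm RH}\simeq10$--$100$ MeV. The limit (\ref{cc}) on $M_F$ ranges from $5\times10^4$ to $3\times10^5$ GeV over this region, so (c) can be met everywhere in it. The lower end of $m$ scales as $\eta^{-1/2}$, and the region closes only for $\eta\lesssim10^{-3}$. If the remnant is neutral, Eq.~(\ref{ce}) is lifted, and lighter remnants with higher $T_{\rm RH}$ become possible.

Finally we check that little $N$ escapes into the plasma before reheating. The loss is at most the diffusion rate $4\pi A\mu R_eT$ \cite{BJ}, where now $T$ is the temperature, $A\simeq5$ and $\mu=3\omega/2$. It ceases below $T_f\simeq M_\Xi/25\simeq40$ GeV. With $|dt/dT|\simeq\frac83M_{\rm P}T_{\rm RH}^2T^{-5}$ \cite{KK14}, we have
\begin{equation}
\Delta N\lesssim\frac{32\pi}9A\,\mu R_e\frac{M_{\rm P}T_{\rm RH}^2}{T_f^3}\lesssim10^{15},
\end{equation}
to be compared with $N>10^{23}$. Thermal relics of TeV mass, including $\Xi$, are diluted by $(T_{\rm RH}/T_f)^5\lesssim10^{-13}$ and make no appreciable contribution to the dark matter.

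\section{A case study}

We take $n=9$. This is the lowest power allowed by a $Z_3$ symmetry acting on baryon number, such as that of Ref.~\cite{IR}. Equations (\ref{phirot}) and (\ref{Qform}) give
\begin{equation}
Q=\frac{2\beta_{\rm N}}{3^{2/7}}\left(\frac Mm\right)^{12/7}.
\end{equation}
We choose $m=10$ GeV, $|K|=0.03$, $\varepsilon=1$, $M_F=5\times10^4$ GeV and $M=5.7\times10^{16}$ GeV. The resulting quantities are listed in Table~\ref{tab}. They satisfy all of (a)--(e).

\begin{table}[h]
\caption{The $n=9$ example, with $f$ and $T_{\rm RH}$ fixed by the two observed abundances.}
\label{tab}
\begin{tabular}{ll}
\hline\hline
Heavy fraction $f$ & $0.145$\\
Amplitude $\phi_{\rm rot}$ & $3.9\times10^{14}$ GeV\\
Initial charge $Q$ & $3.0\times10^{25}$\\
Baryons released per ball & $8.6\times10^{24}$\\
Remnant mass $M_{\rm R}$ & $4.3\times10^{25}$ GeV\\
Reheating temperature & $52$ MeV\\
Decay times $t_1$, $t_2$ & $0.012$ s, $0.020$ s\\
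Flux $F$ & $1.7\times10^{-20}\ {\rm cm^{-2}s^{-1}sr^{-1}}$\\
\hline\hline
\end{tabular}
\end{table}

One point remains. The operator $W_{\rm NR}$ creates $N$, so it also lets the remnant decay. Inside the remnant, the force from its $A$ term relative to that from the mass term is
\begin{equation}
\delta\sim\frac{\Phi_0^{\,n-2}}{mM^{n-3}}
=\frac13\left(\frac{f\beta_{\rm N}|K|^{3/2}}{\pi^{3/2}}\right)^{(n-2)/2},
\end{equation}
where Eqs.~(\ref{phirot})--(\ref{prop}) and (\ref{remnant}) are used. The quantity in parentheses is $2.7\times10^{-6}$, so $\delta\sim10^{-20}$ for $n=9$. This perturbation modulates the condensate at the frequency $n\omega$, and light particles can be emitted with an amplitude proportional to $\delta$. Assuming no further suppression, we estimate the lifetime as
\begin{equation}
\tau\sim\frac{Q_{\rm R}}{\delta^2\,\Gamma_{\rm sat}}\sim10^{37}\ {\rm s}.
\end{equation}
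This is only an order of magnitude, but the margin is wide. Even if the operator is $10^3$ times larger along $u^c\bar D_1\bar D_2$ than along $\Phi$, we have $\tau\sim10^{31}$ s, while gamma-ray observations require about $10^{28}$ s for hadronic decays \cite{Cohen}. For $n=6$ the same estimate gives only $\tau\sim10^{20}$--$10^{21}$ s, which is why we chose $n=9$.

\section{Conclusions}

We have shown that a single flat direction can give both the baryon asymmetry and $Q$-ball dark matter in gauge mediation, if it contains the scalar partners of two vector-like quarks. Each $Q$ ball releases the fraction $1-f$ of its baryon number and stops at the minimum of the bound (\ref{bound}). This leads to the ratio (\ref{ratio}), which depends only on the squark mass, the heavy fraction, and the ellipticity of the orbit. The cusp at the same minimum keeps the dark matter from converting nucleons into squarks, in neutron stars as well as in detectors.

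The end point and the ratio follow from the conservation laws and the energy inequality, given the assumptions of Sec.~II. The boundaries of the allowed region are less precise, since they use the published lattice value of $\beta_{\rm N}$ and an estimate of the late decay rate. The scenario needs fields beyond the MSSM, and we have not found a way to realize it in the MSSM alone. If the remnants are charged, it also needs $T_{\rm RH}\lesssim100$ MeV. In that case their flux for our reference parameters is within a factor of about five of the mica limit, so a larger search in ancient minerals could test the scenario.

\appendix
\section{A superpotential that selects the flat direction}

Here we show that Eq.~(\ref{dir}) can be a stable valley of the potential, in a way consistent with a symmetry that forbids mixing between $\bar D_i$ and the ordinary quarks. Write $(d^c_1,d^c_2)=(d^c,s^c)$ and define the gauge invariants
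\begin{equation}
X=u^cd^cs^c,\quad Y=u^c\bar D_1\bar D_2,\quad Z_{ij}=u^cd^c_i\bar D_j .
\end{equation}
Let $Z=(Z_{12}-Z_{21})/2$, and let $Z^a$ be the three components of the symmetric part of $Z_{ij}$. Consider
\begin{equation}
M^6W_{\rm NR}=w_0X^3+w_1Z^3+w_2Y^3+w_3Z\sum_a(Z^a)^2 .
\label{WNR}
\end{equation}
Every term changes $B$ and $N$ by multiples of three. We may therefore impose one $Z_3$ on $B$ and another on $N$. The first forbids the $n=3$ and $n=6$ operators. The second forbids mixing of $\bar D_i$ with $d^c_i$ in the kinetic terms, the soft masses and the Yukawa couplings. Other operators with $\Delta N=3$, such as $(Dd^c)^3$ and $\Xi^3$, contain three heavy fields that vanish in the ball. Their amplitudes are suppressed by $M^{-3}$ or $y^3$, and are negligible for $y\lesssim10^{-6}$.

On Eq.~(\ref{dir}) with $f=\cos^2\chi$ we have $Z^a=0$ and
\begin{equation}
(X,Z,Y)=(\sin^2\!\chi,\ \sin\chi\cos\chi,\ \cos^2\!\chi)\,(\Phi/\sqrt3)^3 .
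\end{equation}
Hence $M^6W_{\rm NR}=(\Phi/\sqrt3)^9P(\chi)$, where
\begin{equation}
P(\chi)=\sin^6\!\chi\,\left(w_0+w_1z+w_2z^2\right),\qquad z=\cot^3\!\chi .
\end{equation}
For $0<\chi<\pi/2$ we have $dz/d\chi\ne0$, so $w_0$, $w_1$ and $w_2$ determine $P$, $P'$ and $P''$ independently. The four complex flat directions transverse to $\Phi$ are the variation of $\chi$ and the three $Z^a$. The $Z^a$ enter Eq.~(\ref{WNR}) quadratically, so no linear term is present if $P'(\chi)=0$. This condition fixes $f$ in terms of ratios of the $w$'s, and any $0<f<1$ can be obtained.

In canonically normalized transverse fields $\psi_k$, and with $P$ absorbed into $M$, the superpotential becomes
\begin{equation}
M^6W_{\rm NR}=\tfrac19\Phi^9+\tfrac12\Phi^7\sum_k\lambda_k\psi_k^2+O(\psi^3),
\end{equation}
where the $\lambda_k$ are controlled by $P''$ and $w_3$. Add a flavor-blind Hubble-induced mass squared $-cH^2$ and an $A$ term $aHW_{\rm NR}$, with $c$ and $a$ of order unity. The eigenvalues of the mass matrix of $\psi_k$ then satisfy
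\begin{equation}
m_k^2\ge|\lambda_k|^2h^2-|\lambda_k|\,h\,(7h+|a|H)-cH^2 ,
\end{equation}
where $h=|\Phi|^7/M^6$ is of order $H$ at the minimum. They are positive for $|\lambda_k|$ of a few tens. The other scalars are assumed, as usual, to be held at the origin by positive Hubble-induced masses. The direction (\ref{dir}) is then a local minimum during inflation, and $\psi_k=0$ solves the equations of motion afterwards.

\end{document}
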